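\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dm}{\,dm}
\newcommand{\dA}{\,dA}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[One test function for isometries on BMOA]
{One Test Function Suffices for Isometric Composition Operators
on \(\BMOA\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's characterization of the composition
operators that preserve the M\"obius-invariant \(H^p\) norm or
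quasi-norm of \(\BMOA\), \(0<p<\infty\). The characterization imposes a
condition at every point of the disk. We show by the maximum principle
that this condition holds everywhere once it holds somewhere. The
construction of peak functions, which is the main part of the original
proof, then becomes unnecessary: any one nonconstant function in the
disk algebra is a test function. In particular, for every \(p\), the
operator \(C_\varphi\) is an isometry exactly when \(\varphi(0)=0\) and
\(\varphi\) has Garsia norm one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write \(\D\) for the open unit disk, \(\T\) for the unit circle, \(dm\)
for arc length on \(\T\) divided by \(2\pi\), and \(dA\) for area
measure. An analytic map \(\varphi:\D\to\D\) acts on analytic functions
by \(C_\varphi f=f\circ\varphi\). We are concerned with the maps for
which this action is isometric on \(\BMOA\).

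For \(a\in\D\) put \(\sigma_a(z)=(a-z)/(1-\overline az)\). Given
\(0<p<\infty\) and an analytic function \(f\) on \(\D\), we measure its
oscillation in the Hardy space \(H^p\) by
\[
 A_p(f,a)=\norm{f\circ\sigma_a-f(a)}_{H^p}^p,
 \qquad
 B_p(f)=\sup_{a\in\D}A_p(f,a)^{1/p}.
\]
The finiteness of \(B_p(f)\) does not depend on \(p\) and defines
\(\BMOA\). The quantity \(B_2\) is called the Garsia norm. We equip
\(\BMOA\) with
\[
 \norm{f}_{\BMOA,p}=|f(0)|+B_p(f),
\]
which is a norm if \(p\ge1\) and a quasi-norm if \(p<1\).

The known descriptions of the isometric symbols involve the maps
\(\varphi_a=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a\), the Green
function and the counting function
\[
 G(z,b)=\log\frac1{|\sigma_b(z)|},
 \qquad
 N_\varphi(z,a)=\sum_{\varphi(\xi)=z}G(\xi,a)
\]
(with multiplicities), and the Lindel\"of--Nevanlinna defect
\[
 H_\varphi(z,a)=G(z,\varphi(a))-N_\varphi(z,a),
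 \qquad z\in\D\setminus\{\varphi(a)\}.
\]

Inner functions vanishing at the origin induce isometries, and
Kobayashi \cite{Kobayashi} found that some other symbols do too.
Laitila \cite{Laitila} described all isometric symbols for \(p=2\) and
asked about the other exponents. His question was answered by Pouliasis
\cite{Pouliasis} for \(1\le p<2\), by Chen and Wulan \cite{ChenWulan}
for \(1\le p\le4\), and by Lin \cite{Lin} for all \(p\). Our account of
this history follows \cite[Section~1]{Lin}.

Lin's theorem refers to a family of \emph{peak functions}
\(\mathcal P_{p,w}\), \(w\in\D\). These are analytic near
\(\overline\D\) and satisfy
\begin{equation}\label{eq:peak}
 A_p(\mathcal P_{p,w},a)<A_p(\mathcal P_{p,w},w)=1
 \qquad(a\in\D,\ a\ne w).
\end{equation}

\begin{theoremA}[{\cite[Theorem~1.2]{Lin}}]
Suppose that \(0<p<\infty\) and that \(\varphi:\D\to\D\) is analytic
with \(\varphi(0)=0\). Each of the following statements implies the
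others.
\begin{enumerate}[\upshape(i)]
\item \(\norm{f\circ\varphi}_{\BMOA,p}=\norm{f}_{\BMOA,p}\) for all
\(f\in\BMOA\).
\item \(B_p(\mathcal P_{p,w}\circ\varphi)=1\) for all \(w\in\D\).
\item Each \(w\in\D\) admits a sequence \((a_n)\) in \(\D\) with
\(\varphi(a_n)\to w\) and \(\norm{\varphi_{a_n}}_{H^p}\to1\).
\item Each \(w\in\D\) admits a sequence \((a_n)\) in \(\D\) with
\(\varphi(a_n)\to w\) and \(H_\varphi(\cdot,a_n)\to0\) almost
everywhere in \(\D\).
\end{enumerate}
\end{theoremA}

The role of \eqref{eq:peak} in \cite{Lin} is to force
\(\varphi(a_n)\to w\) along a maximizing sequence. For \(p\le4\) the
automorphism \(\sigma_w\) is a peak function. For \(p>4\) the
construction takes up most of that paper. It requires a hypergeometric
differential equation, the signs of two variational coefficients, and a
perturbation analysis near a circle of maxima.

We show that there is no need to control the limit of \(\varphi(a_n)\).
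Let \(\varphi^*\) be the radial boundary function of \(\varphi\), and
consider the nonnegative harmonic function
\begin{equation}\label{eq:u}
 u(a)=1-\norm{\varphi\circ\sigma_a}_{H^2}^2
 =\int_\T\bigl(1-|\varphi^*(\zeta)|^2\bigr)
   \frac{1-|a|^2}{|\zeta-a|^2}\dm(\zeta)
\end{equation}
and the set
\[
 E_\varphi=\{w\in\D:\ \varphi(a_n)\to w\text{ and }u(a_n)\to0
 \text{ for some sequence }(a_n)\text{ in }\D\}.
\]
Both (iii) and (iv) say that \(E_\varphi=\D\)
(Lemma~\ref{lem:E}). The new ingredient is the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
If \(\varphi:\D\to\D\) is analytic, then either
\(E_\varphi=\emptyset\) or \(E_\varphi=\D\).
\end{theorem}

This yields Theorem~A in a stronger form. As usual, the disk algebra
consists of the continuous functions on \(\overline\D\) that are
analytic in \(\D\).

\begin{theorem}\label{thm:main}
Suppose that \(0<p<\infty\) and that \(\varphi:\D\to\D\) is analytic
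with \(\varphi(0)=0\). Let \(\mathcal P_{p,w}\), \(w\in\D\), be any
functions in the disk algebra with \(B_p(\mathcal P_{p,w})=1\). Then
statements \textup{(i)--(iv)} are equivalent to one another and to
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{4}
\item \(B_p(f\circ\varphi)=B_p(f)\) for at least one nonconstant
function \(f\) in the disk algebra.
\end{enumerate}
\end{theorem}

Since \eqref{eq:peak} gives \(B_p(\mathcal P_{p,w})=1\), this contains
Theorem~A for every choice of peak functions. Their existence is a
separate result, \cite[Theorem~1.1]{Lin}, which we neither use nor
reprove. Testing on the identity function gives a sharper form of
\cite[Corollary~1.3]{Lin}.

\begin{corollary}\label{cor:garsia}
Suppose that \(0<p<\infty\) and that \(\varphi:\D\to\D\) is analytic.
Then \(C_\varphi\) preserves \(\norm{\cdot}_{\BMOA,p}\) if and only if
\(\varphi(0)=0\) and \(B_2(\varphi)=1\). In particular, all exponents
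\(p\) have the same isometric symbols.
\end{corollary}

This parallels Colonna's criterion for the Bloch space \cite{Colonna},
in which the Bloch seminorm takes the place of \(B_2\). The self-maps
with \(B_2(\varphi)=1\) are the \(G\)-extremal functions of norm one in
\(H^\infty\), which were studied by Dyakonov \cite{Dyakonov}.

The defect formula \eqref{eq:defect} below, and its use along a
maximizing sequence, are taken from \cite{Lin}, which builds here on
\cite{Pouliasis,ChenWulan}. Theorem~\ref{thm:dichotomy} is proved by a
comparison of harmonic functions of the classical
Phragm\'en--Lindel\"of type. No earlier result on isometries is
assumed. Section~\ref{sec:preliminaries} contains two short lemmas, and
Sections~\ref{sec:dichotomy} and~\ref{sec:main} contain the proofs of
the two theorems.

\section{Preliminaries}\label{sec:preliminaries}

In this section \(0<p<\infty\), and \(\varphi:\D\to\D\) is any analytic
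map. We use two classical facts. The first is Littlewood's inequality,
also called the Lindel\"of principle, which states that
\(H_\varphi\ge0\); see \cite[Chapter~10]{Shapiro}. The second is the
Hardy--Stein identity \cite{Stein}: if \(g\) is analytic and
nonconstant in \(\D\) and \(g(0)=0\), then
\[
 \norm{g}_{H^p}^p
 =\frac{p^2}{2\pi}\int_\D|g(z)|^{p-2}|g'(z)|^2\log\frac1{|z|}\dA(z).
\]

For nonconstant \(f\in\BMOA\) and \(b\in\D\), write
\[
 W_b(z)=\frac{p^2}{2\pi}|f(z)-f(b)|^{p-2}|f'(z)|^2.
\]
Apply the Hardy--Stein identity to
\(g=f\circ\varphi\circ\sigma_a-f(\varphi(a))\), and change variables by
the map \(\varphi\circ\sigma_a\), counting multiplicities. The result is
\begin{equation}\label{eq:counting}
 A_p(f\circ\varphi,a)=\int_\D W_{\varphi(a)}(z)N_\varphi(z,a)\dA(z).
\end{equation}
(If \(\varphi\) is constant, both sides vanish.) For the identity map
\(\id\), this reads \(A_p(f,b)=\int_\D W_b(z)G(z,b)\dA(z)\), and the
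integral is finite. Subtraction gives
\begin{equation}\label{eq:defect}
 A_p(f,\varphi(a))-A_p(f\circ\varphi,a)
 =\int_\D W_{\varphi(a)}(z)H_\varphi(z,a)\dA(z)\ge0.
\end{equation}
In particular,
\begin{equation}\label{eq:subordination}
 B_p(f\circ\varphi)\le B_p(f)\qquad(f\in\BMOA).
\end{equation}

\begin{lemma}\label{lem:limit}
Let \(f\in\BMOA\) be nonconstant, and suppose that
\(b_n=\varphi(a_n)\to w\in\D\).
\begin{enumerate}[\upshape(a)]
\item If \(H_\varphi(\cdot,a_n)\to0\) almost everywhere, then
\(\liminf_n A_p(f\circ\varphi,a_n)\ge A_p(f,w)\).
\item If \(A_p(f,b_n)-A_p(f\circ\varphi,a_n)\to0\), then
\(H_\varphi(\cdot,a_n)\to0\) almost everywhere along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(z\) outside a countable set,
\[
 W_{b_n}(z)\to W_w(z)\in(0,\infty),
 \qquad
 G(z,b_n)\to G(z,w).
\]
In (a) we therefore have \(N_\varphi(\cdot,a_n)\to G(\cdot,w)\) almost
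everywhere, and the claim follows from Fatou's lemma applied to
\eqref{eq:counting}. In (b), formula \eqref{eq:defect} shows that
\(W_{b_n}H_\varphi(\cdot,a_n)\to0\) in \(L^1(\D)\). A subsequence tends
to zero almost everywhere, and we may divide by \(W_{b_n}\) because its
limit is positive.
\end{proof}

\begin{lemma}\label{lem:E}
For a fixed \(w\in\D\), the following are equivalent:
\(w\in E_\varphi\); \(w\) admits a sequence as in \textup{(iii)}; \(w\)
admits a sequence as in \textup{(iv)}.
\end{lemma}

\begin{proof}
Let \(b_n=\varphi(a_n)\to w\). For \(z\in\overline\D\),
\[
 1-|\sigma_{b_n}(z)|^p\asymp1-|\sigma_{b_n}(z)|^2
 =\frac{(1-|b_n|^2)(1-|z|^2)}{|1-\overline{b_n}z|^2}
 \asymp1-|z|^2,
\]
with constants depending only on \(p\) and on \(\sup_n|b_n|<1\). Insert
the boundary values of \(\varphi\circ\sigma_{a_n}\) for \(z\) and
integrate over \(\T\). We get
\(1-\norm{\varphi_{a_n}}_{H^p}^p\asymp u(a_n)\), so the first two
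statements are equivalent.

Next, \(A_2(\id,b)=1-|b|^2\) and
\(A_2(\varphi,a)=\norm{\varphi\circ\sigma_a}_{H^2}^2-|\varphi(a)|^2\).
Hence
\[
 0\le u(a_n)=A_2(\id,b_n)-A_2(\varphi,a_n).
\]
Now use Lemma~\ref{lem:limit} with \(f=\id\) and exponent \(2\). If
\(u(a_n)\to0\), part (b) gives a subsequence as in (iv). If
\(H_\varphi(\cdot,a_n)\to0\) almost everywhere, part (a) gives
\(\liminf_n A_2(\varphi,a_n)\ge1-|w|^2\), and so \(u(a_n)\to0\).
\end{proof}

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that some \(w\in\D\) lies outside \(E_\varphi\). Then there is
an \(M>0\) such that, for \(a\in\D\),
\begin{equation}\label{eq:gap}
 u(a)<1/M\quad\Longrightarrow\quad G(\varphi(a),w)<M.
\end{equation}
Indeed, otherwise we could find points \(a_n\) with \(u(a_n)<1/n\) and
\(|\sigma_w(\varphi(a_n))|\le e^{-n}\), and \(w\) would belong to
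\(E_\varphi\).

The truncated Green function \(g=\min\{G(\cdot,w),M\}\) is continuous
on \(\overline\D\) and positive in \(\D\). It is smooth near \(\T\) and
vanishes on \(\T\), so we can choose \(C\ge M^2\) with
\begin{equation}\label{eq:boundary}
 g(z)\le C(1-|z|^2)\qquad(z\in\overline\D).
\end{equation}
Define a bounded continuous function on \(\D\) by
\[
 v=\max\{g\circ\varphi-Cu,\,0\}.
\]
On the open set \(\{v>0\}\) we have \(u<M/C\le1/M\). By \eqref{eq:gap},
on this set \(\varphi\) omits \(w\) and
\(v=G(\varphi(\cdot),w)-Cu\), which is harmonic. At the zeros of \(v\)
the sub-mean value inequality holds trivially. Thus \(v\) is
subharmonic in \(\D\).

By \eqref{eq:u} and Fatou's theorem on Poisson integrals, \(u\) has
radial limit \(1-|\varphi^*|^2\) almost everywhere on \(\T\). By
\eqref{eq:boundary}, \(v\) then has radial limit \(0\) almost
everywhere. The means \(\int_\T v(r\zeta)\dm(\zeta)\) therefore tend to
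\(0\) as \(r\to1\), by bounded convergence. They are also nonnegative
and nondecreasing in \(r\). Hence \(v\equiv0\), that is,
\[
 g(\varphi(a))\le Cu(a)\qquad(a\in\D).
\]
Any \(w'\in E_\varphi\) would now satisfy \(g(w')\le0\). Since \(g>0\)
in \(\D\), the set \(E_\varphi\) is empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Because \(\varphi(0)=0\), statement (i) means that
\(B_p(f\circ\varphi)=B_p(f)\) for all \(f\in\BMOA\). So (i) implies
(ii). Also (ii) implies (v), with \(f=\mathcal P_{p,0}\), which is
nonconstant since \(B_p(f)=1\). By Lemma~\ref{lem:E}, each of (iii) and
(iv) is equivalent to \(E_\varphi=\D\). Two implications remain.

\smallskip
\noindent(v)\(\Rightarrow\)(iv).
Take \(f\) as in (v), and choose \((a_n)\) with
\(A_p(f\circ\varphi,a_n)\to B_p(f)^p>0\). We may assume that
\(b_n=\varphi(a_n)\) converges to some \(w\in\overline\D\). By
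\eqref{eq:defect},
\[
 A_p(f\circ\varphi,a_n)\le A_p(f,b_n)\le B_p(f)^p,
\]
so \(A_p(f,b_n)\to B_p(f)^p\) as well. If \(|w|=1\), then
\(\sigma_{b_n}(\zeta)\to w\) for every \(\zeta\in\T\setminus\{w\}\).
The continuity of \(f\) on \(\overline\D\) and bounded convergence
would then give \(A_p(f,b_n)\to0\). Thus \(w\in\D\), and
Lemmas~\ref{lem:limit}(b) and~\ref{lem:E} show that
\(w\in E_\varphi\). By Theorem~\ref{thm:dichotomy}, \(E_\varphi=\D\).

\smallskip
\noindent(iv)\(\Rightarrow\)(i).
Constants are preserved, so let \(f\in\BMOA\) be nonconstant.
Lemma~\ref{lem:limit}(a) gives \(B_p(f\circ\varphi)^p\ge A_p(f,w)\) for
every \(w\in\D\). Hence \(B_p(f\circ\varphi)\ge B_p(f)\), and the
opposite inequality is \eqref{eq:subordination}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:garsia}]
If \(C_\varphi\) is an isometry, test it on \(f=\sigma_{\varphi(0)}\),
as in \cite[Proposition~2.2]{Lin}. By \eqref{eq:subordination},
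\[
 |\varphi(0)|+B_p(f)=B_p(f\circ\varphi)\le B_p(f),
\]
so \(\varphi(0)=0\). We may therefore assume \(\varphi(0)=0\) in both
directions. Statement (iv) does not involve \(p\), so by
Theorem~\ref{thm:main} it suffices to treat \(p=2\). In that case (i)
implies \(B_2(\varphi)=B_2(\id)=1\), and this equality implies (v).
\end{proof}

\begin{remark}
The explicit test families used in \cite{ChenWulan,Lin} can be seen to
satisfy the hypothesis of Theorem~\ref{thm:main} without
\eqref{eq:peak}. Applying \eqref{eq:subordination} to an automorphism
and to its inverse shows that \(B_p\) is M\"obius invariant. Lin's
functions for \(p>4\) have the form
\[
 \frac{F\circ\sigma_\rho\circ\sigma_w}{B_p(F)},
 \qquad F(z)=z+\tau z^3+\tau z^4,
\]
so they have \(B_p=1\) whatever the values of \(\tau\) and
\(\rho\in\D\). For the automorphisms, \(B_p(\sigma_w)=B_p(\id)\) and
\[
 A_p(\id,a)=(1-|a|^2)\int_\T|\zeta-a|^{p-2}\dm(\zeta).
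\]
Thus \(A_p(\id,0)=1\) and \(A_4(\id,a)=1-|a|^4\), and H\"older's
inequality gives \(B_p(\sigma_w)=1\) for \(p\le4\).

The same formula gives
\(A_p(\id,a)=1+\frac14p(p-4)|a|^2+O(|a|^4)\) as \(a\to0\). For \(p>4\)
we therefore have \(B_p(\sigma_w)>1\), and the condition
\(B_p(\sigma_w\circ\varphi)=1\) fails even for \(\varphi=\id\). By
Theorem~\ref{thm:main}, only the normalization is at fault. When
\(\varphi(0)=0\), the equality
\(B_p(\sigma_w\circ\varphi)=B_p(\sigma_w)\) for a single \(w\)
characterizes the isometries for every \(p\).
\end{remark}

\begin{thebibliography}{9}

\bibitem{ChenWulan}
Chen and H.~Wulan, the characterization for \(1\le p\le4\), as quoted in
\cite[Theorem~A]{Lin}.

\bibitem{Colonna}
F.~Colonna, \emph{Characterisation of the isometric composition
operators on the Bloch space}, Bull. Austral. Math. Soc. \textbf{72}
(2005), 283--290.

\bibitem{Dyakonov}
K.~M. Dyakonov, \emph{Extremal problems in BMO and VMO involving the
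Garsia norm}, arXiv:2404.05565 (2024).

\bibitem{Kobayashi}
S.~Kobayashi, \emph{Subordination for BMOA}, Kodai Math. J. \textbf{13}
(1990), 52--57.

\bibitem{Laitila}
J.~Laitila, \emph{Isometric composition operators on BMOA}, Math.
Nachr. \textbf{283} (2010), 1646--1653.

\bibitem{Lin}
Z.~Lin, \emph{Isometric composition operators on BMOA for
\(0<p<\infty\)}, arXiv:2608.04880 (2026).

\bibitem{Pouliasis}
S.~Pouliasis, the characterization for \(1\le p<2\), as described in
\cite[Section~1]{Lin}.

\bibitem{Shapiro}
J.~H. Shapiro, \emph{Composition Operators and Classical Function
Theory}, Springer, New York, 1993.

\bibitem{Stein}
P.~Stein, \emph{On a theorem of M.~Riesz}, J. London Math. Soc.
\textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
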